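# Lifetime of bright solitons and memory of dark solitons on viscous lipid membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Heimburg–Jackson theory, a weak nerve impulse in a viscous axoplasm is described by the damped nonlinear Schrödinger equation. We replace the formal first-order description of its solitons by theorems. For the bright soliton of the gel state we prove a second-order error bound and show that the adiabatic regime ends at time $(4\gamma)^{-1}\ln(1/\gamma)+O(1/\gamma)$, where $\gamma$ is the damping. For the dark solitons of the liquid state, black or grey, we obtain the phase, the centre and the whole radiated shelf in closed form on the time scale $1/\gamma$. The phase depends on the history of the shelf, so quasi-stationary phase laws have an error of order one on this scale.

## 1 Introduction

The membrane of a nerve fibre is a lipid bilayer, and its compressibility changes sharply near the transition between the liquid and gel states. On this basis Heimburg and Jackson proposed that the nerve impulse is a density soliton [1]. Such pulses are stable without friction [2], and simulations show that viscosity wears them down gradually [3].

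Pavón-Torres, Agüero-Granados and Valencia-Torres [4] studied this decay for weak impulses, using the damped nonlinear Schrödinger equation (NLSE). They gave first-order formulas for the bright soliton and for the core of the black soliton, without error estimates, and left the shelf for later work.

Their method belongs to a long formal tradition. Bright solitons were treated in [5, 6], and the eventual failure of adiabatic broadening was observed in [7]. The leading-order decay of dark solitons is found in [8, 9]. The most complete dark-soliton theories are those of Ablowitz, Nixon, Horikis and Frantzeskakis [10] and of Ossi, Prinari and Yang [11]. Both include the shelf, and both obtain the phase drift from the instantaneous soliton parameters.

Two rigorous works are close to ours. Antonelli and Shakarov [12] followed damped cnoidal waves on a circle with relative error $O(\sqrt\gamma)$. Holmer and Malik [13] treated grey solitons under a different, Hamiltonian, perturbation. They proved a square-root error bound on logarithmic slow times and weak convergence of the radiation to acoustic waves. Their theorem excludes the black soliton and allows an error of order one in the centre.

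For the damped equation we include the black soliton, prove strong convergence of the shelf, and determine the centre and the phase with vanishing error. Section 2 recalls the model, Section 3 treats the two states of the bilayer, and Section 4 discusses the results.

## 2 Thermodynamic soliton model of the nerve impulse

### 2.1 The density equation

In dimensionless form, the change $u$ of the membrane density obeys
$$u_{tt}=\big((1+\tilde pu+\tilde qu^2)u_x\big)_x-u_{xxxx}+\tilde\mu\, u_{xxt}.$$
Here $\tilde p,\tilde q$ are elastic constants and $\tilde\mu$ measures the viscosity of the axoplasm.

### 2.2 The envelope equation

A formal multiple-scale reduction [4] gives, in rescaled variables,
$$iA_t\pm\tfrac12A_{zz}+|A|^2A+i\gamma A=0. \tag{1}$$
The upper sign describes the gel state and the lower sign the liquid state. All our results concern (1).

The scaling $A\mapsto rA(r^2t,rz)$, $\gamma\mapsto r^2\gamma$ lets us take the initial amplitude equal to one. Galilean invariance lets us put the bright soliton at rest. Below, $\|\cdot\|$ is the $L^2$ norm, and $C,\kappa,N$ denote positive constants that are independent of $\gamma$ and may change from line to line.

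## 3 Adiabatic evolution in the two states of the bilayer

### 3.1 Bright soliton in the gel state

Put $Q=\operatorname{sech}y$ and
$$\rho=e^{-2\gamma t},\qquad \epsilon=\frac{\gamma}{\rho^2},\qquad s=\frac{1-\rho^2}{4\gamma},\qquad A=\rho\,e^{i\gamma z^2+is/2}\,v(s,y),\qquad y=\rho z. \tag{2}$$
Lens transformations of this kind are well known; see [14, 15].

**Theorem 1.** *Let $0<\gamma\le1$ and $0\le k\le1$. Let $A$ solve (1) with the upper sign and $A(0,z)=e^{ik\gamma z^2}\operatorname{sech}z$. Then for all $t\ge0$,*
$$\big\|v-e^{i\pi^2(\epsilon-\gamma)/24}Q\big\|_{H^1}\le C\big((1-k)\epsilon+\epsilon^2\big). \tag{3}$$
*When $\epsilon\ge1$,*
$$\|yv\|\le C\epsilon^{-1/2}(1+\ln\epsilon). \tag{4}$$

We have $\epsilon=1$ at $t_*=(4\gamma)^{-1}\ln(1/\gamma)$. By (3), the soliton is accurate when $\gamma(t_*-t)$ is large. By (4) and $\int|v|\le C\|v\|^{1/2}\|yv\|^{1/2}$, the pulse is almost orthogonal to it when $\gamma(t-t_*)$ is large. The adiabatic lifetime is therefore $t_*+O(1/\gamma)$.

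For $k=1$, the first-order correction to the profile is $i\gamma z^2\rho\operatorname{sech}\rho z$. This is twice the imaginary term given in [4], and the free real term appearing there is absent.

*Proof.* The solution is global, even, smooth and rapidly decaying, by the standard theory of the one-dimensional cubic equation. Substituting (2) gives
$$iv_s+\tfrac12v_{yy}-\tfrac12v+|v|^2v=2\epsilon^2y^2v,\qquad \epsilon_s=4\epsilon^2,\qquad \|v\|^2=2. \tag{5}$$
Define
$$H(v)=\tfrac12\int(|v_y|^2-|v|^4),\qquad D=H(v)-H(Q),\qquad Y=\|yv\|^2,$$
and let $\delta=\min_\theta\|v-e^{i\theta}Q\|_{H^1}$.

For even $v$ with $\|v\|^2=2$ one has $D\ge\kappa\delta^2$. For small $\delta$ this is Weinstein's coercivity estimate [16]. For intermediate $\delta$ it follows from compactness of minimizing sequences [17], and for large $\delta$ from the Gagliardo–Nirenberg inequality.

*Shape.* Equation (5) gives $(D+2\epsilon^2Y)_s=16\epsilon^3Y$. Hence
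$$\frac{d}{ds}\Big(\frac D{\epsilon^2}+2Y\Big)=-\frac{8D}{\epsilon}\le0. \tag{6}$$
Initially $Y=Y_0=\|yQ\|^2=\pi^2/6$ and $D=2(1-k)^2\gamma^2Y_0$. The inequality $Q^2-|v|^2\le2Q\operatorname{Re}(Q-e^{-i\theta}v)$ gives $Y_0-Y\le2\|y^2Q\|\delta$. So (6) implies $\kappa\delta^2\le C\epsilon^2((1-k)^2+\delta)$, that is,
$$\delta\le C\big((1-k)\epsilon+\epsilon^2\big). \tag{7}$$
This proves (3) whenever $\epsilon$ is bounded below by a fixed constant.

*Phase.* For small $\epsilon$, let
$$\Lambda=Q+yQ',\qquad L_+=-\tfrac12\partial_y^2+\tfrac12-3Q^2.$$
Then $L_+\Lambda=-Q$, $\int\Lambda Q=1$ and $\int y^2\Lambda Q=-Y_0/2$. By the implicit function theorem, $v=e^{i\theta}(Q+a+ib)$ with $\int\Lambda b=0$, $\|a+ib\|_{H^1}\le C\delta$ and $\theta(0)=O((1-k)\gamma)$.

The real part of (5) reads
$$-b_s-\theta_s(Q+a)=L_+a+2\epsilon^2y^2(Q+a)+O(a^2+b^2).$$
Integrate against $\Lambda$, and use $2\int Qa=-\|a+ib\|^2$. This gives $\theta_s=Y_0\epsilon^2+O(\delta^2+\epsilon^4)$. Since $ds=d\epsilon/(4\epsilon^2)$,
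$$\theta=\frac{\pi^2}{24}(\epsilon-\gamma)+O\big((1-k)\epsilon+\epsilon^3\big),$$
which proves (3).

*Breakdown.* The function $B=e^{\gamma t}A$ solves $iB_t+\frac12B_{zz}+\rho|B|^2B=0$, and $\|B\|^2=2$. At $t_*$ we have $\rho=\sqrt\gamma$, so (6) and (7) give $\|B_z\|\le C\sqrt\gamma$ and $\|zB\|\le C/\sqrt\gamma$. Moreover,
$$\frac d{dt}\int\big(|B_z|^2-\rho|B|^4\big)=2\gamma\rho\int|B|^4,\qquad \int|B|^4\le C\|B_z\|.$$
Thus $K=\sup_{[t_*,t]}\|B_z\|$ satisfies $K^2\le C\gamma+C\sqrt\gamma K$, and so $K\le C\sqrt\gamma$. From $\frac d{dt}\|zB\|\le\|B_z\|$ we obtain
$$\|zB\|\le C\gamma^{-1/2}\big(1+\gamma(t-t_*)\big).$$
Since $\|yv\|=\rho\|zB\|$, this is (4). ∎

### 3.2 Dark soliton in the liquid state

Fix $c\in(-1,1)$ and set
$$\nu=\sqrt{1-c^2},\qquad \tau=\nu\tanh\nu y,\qquad U=\tau-ic,\qquad S=U'=1-|U|^2=\nu^2-\tau^2.$$
The black soliton is $c=0$. We shall use
$$S'=-2\tau S,\qquad \int S=2\nu,\qquad \int S^2=\tfrac43\nu^3,\qquad \int y\tau S=\nu.$$
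For a profile $w$, write $w-U=\zeta=a+ib$ and $\xi=|w|^2-|U|^2$. Its distance $d$ from the soliton is defined by
$$d^2=\int\big(|\zeta'|^2+\xi^2+S|\zeta|^2\big)\,dy.$$

The slow variables are $T=\gamma t$ and $Z=\gamma z$. Put $\alpha=e^{-T}$, $X(T)=c(1-\alpha)$ and $\lambda_0(T)=c^2+\nu^2\cosh T$. Let
$$P(\lambda)=\frac1\pi\int_0^\pi\big(\lambda+\sqrt{\lambda^2-1}\cos u\big)^{1/2}du$$
be the Legendre function of degree $1/2$. It satisfies $((\lambda^2-1)P')'=\frac34P$ and $P(1)=1$.

**Theorem 2.** *Let $A$ solve (1) with the lower sign and $A(0,\cdot)=U$. For small $\gamma$ there are $C^1$ functions $x(t),\theta(t)$ such that the profile $w$ defined by*
$$A=\alpha\exp\Big(i\int_0^t\alpha^2dt'+i\theta\Big)\,w(t,y),\qquad y=\alpha(z-x),$$
*has the following properties.*

*(i) For $0\le t\le\kappa\gamma^{-1}\ln(1/\gamma)$, one has $d\le C\sqrt\gamma\,e^{C\gamma t}$.*

*(ii) For each fixed $T$, as $\gamma\to0$, one has $\theta\to\sigma_0(T)$ and $x-X(T)/\gamma\to z_0(T)$. Here $\sigma_0(0)=z_0(0)=0$ and*
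$$\sigma_0'=\nu e^{-T/2}P(\lambda_0(T)), \tag{8}$$
$$z_0'=\frac c{2\nu}\Big[e^TJ(T)+e^{-T}\int_0^Te^{2s}J(s)\,ds\Big], \tag{9}$$
$$J(T)=1+\nu^2\int_0^Te^{-s/2}(1-e^{-s})P'(\lambda_0(s))\,ds.$$

*(iii) Let $R^\gamma=\xi/\gamma$. Let $\Phi^\gamma=\theta+\arg(w/U)$ for $|y|\ge1$, interpolated affinely on $[-1,1]$. For each fixed $T$,*
$$\Phi^\gamma\to\Phi\ \text{ locally uniformly in }Z,\qquad (\Phi^\gamma_Z,R^\gamma)\to(\Phi_Z,\alpha^{-2}\Phi_T)\ \text{ strongly in }L^2(dZ).$$
*With $\beta=e^{-T'}$, the limiting shelf is*
$$\Phi(T,Z)=\nu\int_0^Te^{-(T-T')/2}P(\lambda)\,\mathbf 1_{\lambda\ge1}\,dT',\qquad \lambda=\frac{\alpha^2+\beta^2-(Z-X(T'))^2}{2\alpha\beta}. \tag{10}$$

For $T>0$ the function $\Phi(T,\cdot)$ is not constant, so the order $\sqrt\gamma$ in (i) is optimal.

For the black soliton, (8) is a complete elliptic integral:
$$\sigma_0'(T)=\frac2\pi\int_0^{\pi/2}\sqrt{\cos^2u+e^{-2T}\sin^2u}\;du. \tag{11}$$
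It decreases from $1$ to $2/\pi$, and it replaces the value $2\alpha$ of [4]. The limiting shelf next to the core has height $\gamma\sigma_0'/(2\alpha)$.

More generally, suppose that a first-order law expresses $\sigma_0'$ through the instantaneous parameters $(c,\alpha)$. By the scaling of Section 2.2 it can depend only on $c$, so it is constant in time. But (8) starts at $\nu$, with slope $-\nu/2$, and tends to $2\nu^2/\pi$. No such law is therefore valid for $T$ of order one.

We prove Theorem 2 in seven steps.

**Step 1. Coordinates near the soliton.** Write $A=\alpha e^{i\int_0^t\alpha^2}\psi$ and $j(f)=\operatorname{Im}(\bar ff')$. Then
$$i\psi_t-\tfrac12\psi_{zz}+\alpha^2(|\psi|^2-1)\psi=0,\qquad (|\psi|^2)_t=j(\psi)_z. \tag{12}$$
A contraction argument gives a solution with $\psi-U\in C_tH^3$. The energy $\frac12\int(|\psi_z|^2+\alpha^2(1-|\psi|^2)^2)$ decreases. It bounds $\|\psi\|_\infty$ on finite time intervals, so the solution is global.

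We fix $x$ and $\theta$, which start from zero, by
$$\int Sa=\int ySb=0. \tag{13}$$
At $w=U$ the Jacobian of these conditions is triangular, with diagonal entries $4\nu^3/(3\alpha)$ and $-\nu$. Hence $x,\theta$ exist and are $C^1$ while $d\le d_0$, a small constant. Through Step 4 we assume $d\le d_0$ and $\varepsilon:=\gamma/\alpha^2\le1$, and the constants do not depend on time.

On $|y|\ge1$ we have
$$\big||w|-|U|\big|\le C|\xi|,\qquad \big|(|w|-|U|)'\big|\le|\zeta'|+CS|\zeta|,$$
so $w$ has no zero there. Let $\phi$ be the continuous argument of $w/U$ on these half-lines that is small at $y=\pm1$. Extend it affinely to $[-1,1]$, and write
$$w=e^{i\phi}(U+\eta),\qquad h=(\phi,\eta).$$

Let $\mathcal H$ be the space of pairs with $\phi$ affine on $[-1,1]$ and $\eta/U$ real outside this interval. Equip it with the two norms
$$\|h\|_{\mathcal H}^2=\phi(0)^2+\|\phi'\|^2+\|\eta\|_{H^1}^2,\qquad \ell(h)^2=\int\Big(|\eta'|^2+S^{1/2}(|\eta|^2+\phi^2+\phi'^2)\Big).$$
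For $|y|\ge1$ we have $|\phi'|\le C(|\zeta'|+S|\zeta|)$. On the whole line,
$$|\zeta|\le|\phi|+|\eta|,\qquad |\zeta'|\le C(|\phi'|+|\eta'|+S|\phi|),\qquad |\xi|\le C|\eta|.$$
Thus $\|h\|_{\mathcal H}$ is comparable to $d$, and $\ell\le Cd$.

Equation (12) preserves $\psi(\pm\infty)$ and the improper integral $\int j(\psi)$. It therefore preserves $\int j(\psi)-[\arg\psi]_{-\infty}^{\infty}$ modulo $2\pi$, which is the untwisted momentum of [18]. This quantity is invariant under translation, dilation and rotation. Its values at $w$ and at $U$ differ by
$$p(h)=\int\big(-2S\operatorname{Im}\eta+j(\eta)+(\xi-S)\phi'\big).$$
By continuity, $p(h)=0$ along the solution.

Set
$$I_0=\int Sb,\qquad I_1=\int\tau Sa,\qquad I_2=\int\tau^2Sb.$$
We have $b=\operatorname{Im}\eta+\tau\phi+O(\phi^2+|\eta|^2)$, and $j(\eta)=cS|\eta/U|^2$ for $|y|\ge1$. Hence $p=0$ gives
$$2I_0=\int\xi\phi'+O(\ell^2). \tag{14}$$

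**Step 2. Coercivity.** Let $\mathcal E(w)=\frac12\int(|w'|^2+(1-|w|^2)^2)$. From now on $D=\mathcal E(w)-\mathcal E(U)$. Direct expansion gives
$$D+cp=\int\Big[\tfrac12|\eta'|^2-S|\eta|^2+\tfrac12\xi^2+\tfrac12(1-S+\xi)\phi'^2+c\xi\phi'+\big(j(U+\eta)-cS\big)\phi'+cj(\eta)\Big].$$
Let $\mathcal Q(h)$ be the quadratic part, so that $D=\mathcal Q(h)+O(d^3)$ along the solution. For $|y|\ge1$ the last two terms carry a factor $S$. Therefore
$$\mathcal Q(h)=\mathcal A\big(\phi',2\operatorname{Re}(\bar U\eta)\big)+\mathcal L(h),\qquad \mathcal A(f,g)=\int\big(\tfrac12f^2+\tfrac12g^2+cfg\big), \tag{15}$$
where $\mathcal L$ is a quadratic form with $|\mathcal L(h)|\le C\ell(h)^2$.

**Lemma.** *For $h\in\mathcal H$, put $\tilde a+i\tilde b=\eta+i\phi U$ and $\Gamma(h)=(\int S\tilde a,\int S\tilde b,\int yS\tilde b)$. Then*
$$\kappa\|h\|_{\mathcal H}^2\le\mathcal Q(h)+C|\Gamma(h)|^2.$$

*Proof.* Since $\mathcal Q$ and $\Gamma$ are bounded, it suffices to treat $\Gamma(h)=0$. Drop the tildes, and set $q=\tau a-cb$ and $f=a'+2q$. We claim that
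$$2\mathcal Q=\int\big(f^2+b'^2-2Sb^2\big). \tag{16}$$
This identity does not need the restrictions defining $\mathcal H$. For $\phi=0$ it follows by integration by parts. For $\phi\in C_c^\infty$, the pairs $(\phi,\eta)$ and $(0,e^{i\phi}(U+\eta)-U)$ give the same value of $D+cp$. As $D+cp$ has no linear part, (16) follows in this case too. Finally, $C_c^\infty$ is dense for the norm $|\phi(0)|+\|\phi'\|$, in which both sides are continuous.

In the variable $\tanh\nu y$, the quotient $\int b'^2/\int Sb^2$ is the Rayleigh quotient of Legendre's operator. Its eigenvalues are $0,2,6,\dots$, and the first two eigenfunctions are $1$ and $\tau$. Since $\int Sb=0$, we may write $b=r\tau+b_\perp$ with $\int Sb_\perp=\int S\tau b_\perp=0$. Then
$$\int(b'^2-2Sb^2)\ge\tfrac23\int b_\perp'^2\ge4\int Sb_\perp^2.$$
The condition $\int ySb=0$ bounds $r$ in terms of $b_\perp$. Hence
$$\|f\|^2+\|b'\|^2+\sup_y\frac{b(y)^2}{1+|y|}\le C\mathcal Q.$$

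Next,
$$a'+2\tau a=f+2cb,\qquad q'+2\tau q=Sa+\tau f-cb'.$$
Integrate these equations from $0$. The kernel is $\cosh^2\nu y'/\cosh^2\nu y\le4e^{-2\nu|y-y'|}$. The first equation gives
$$|a-a(0)\operatorname{sech}^2\nu y|^2\le C(1+|y|)\mathcal Q,$$
and then $\int Sa=0$ gives $a(0)^2\le C\mathcal Q$. The second, with $q(0)=-cb(0)$ and Young's inequality, gives $\|q\|_{H^1}^2\le C\mathcal Q$. Consequently $\|a'\|^2\le C\mathcal Q$.

For $|y|\ge1$ we recover $\phi=\operatorname{Im}((a+ib)/U)$ and $\eta=qU/|U|^2$. On $[-1,1]$, $\phi$ is affine and $\eta=a+ib-i\phi U$. These formulas give $\|h\|_{\mathcal H}^2\le C\mathcal Q$. ∎

Along the solution, (13) and (14) give $\Gamma(h)=O(d^2)$. Therefore $D\ge\kappa d^2$ if $d_0$ is small.

**Step 3. Modulation and energy balance.** Put $\vartheta=\dot\theta/\alpha^2$ and $\mu=\dot x/\alpha-c$. Equation (12) becomes
$$\alpha^{-2}w_t=-i\vartheta w+(\mu+\varepsilon y)w'+G,\qquad G=c\zeta'-\tfrac i2\zeta''-iS\zeta+i\xi w.$$
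Using $\xi=2(\tau a-cb)+|\zeta|^2$ and integrating by parts, we find
$$\int yS\operatorname{Im}G=2I_1-cI_0+O(\ell^2),$$
$$\int S\operatorname{Re}G=4cI_1+2I_2-2c^2I_0+O(\ell^2).$$
Differentiating (13) gives first $|\vartheta|+|\mu|\le C\ell$, and then
$$\nu\vartheta=2I_1-cI_0+O(\ell^2+\varepsilon^2),\qquad \tfrac43\nu^3\mu=-2I_2+O(\ell^2+\varepsilon^2). \tag{17}$$
In particular $|\gamma x-X|\le C\sup d$, so $|\gamma x|\le1$ if $d_0$ is small.

The energy of $\psi$ equals $\alpha\mathcal E(w)$, and its derivative is $-\gamma\alpha\int(S-\xi)^2dy$. Since $\mathcal E(U)=\int S^2$,
$$\dot D=\gamma\Big(D+2\int S\xi-\int\xi^2\Big).$$
Now $\int S\xi=2I_1-2cI_0+O(\ell^2)$. Combining (14), (15) and (17), we obtain
$$\dot D=\gamma\Big[\tfrac12\int(\phi'^2-\xi^2)+2\nu\alpha^{-2}\dot\theta+O(\ell^2+d^3+\varepsilon^2)\Big]. \tag{18}$$
The only term that is linear in the error is a multiple of $\dot\theta$. We can therefore integrate it by parts, provided we control $\theta$.

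**Step 4. Proof of (i).** Wherever $\psi\ne0$,
$$\partial_t\arg\psi=\alpha^2(|\psi|^2-1)-\tfrac12\operatorname{Re}\big[(\psi_z/\psi)_z+(\psi_z/\psi)^2\big].$$
Let $\chi(Z)$ be a test function supported at a fixed distance from $\gamma x$. On its support $|\psi_z/\psi|\le C(|\zeta'|+S)$, while $S$ and $\partial_t\arg U(y)$ are exponentially small in $\alpha/\gamma$. One integration by parts gives
$$\Big|\frac d{dT}\int\chi\Phi^\gamma dZ-\alpha^2\int\chi R^\gamma dZ\Big|\le C_\chi\alpha^{-N}(d^2+\gamma). \tag{19}$$
A change of variables also gives
$$\|(\Phi_Z^\gamma,R^\gamma)\|_{L^2(dZ)}\le C(\alpha\gamma)^{-1/2}d,\qquad \Phi^\gamma(T,\gamma x)=\theta+O(d). \tag{20}$$

Take $\chi$ supported in $(2,3)$ with integral one, and let $d_*(t)=\sup_{[0,t]}d$. Then (19) and (20) imply
$$|\theta|\le C\alpha^{-N}(1+\gamma^{-1/2}d_*).$$
Integrate (18), treating the term $\alpha^{-2}\dot\theta$ by parts. Since $D(0)=0$ and $D\ge\kappa d^2$,
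$$d_*(t)^2\le C\gamma\int_0^td_*^2\,dt'+C\alpha^{-N}\big(\gamma+\sqrt\gamma\,d_*(t)\big).$$
The inequalities of Young and Gronwall give $d_*^2\le C\gamma e^{C\gamma t}$. For small $\kappa$ and $\gamma$, the assumptions $d\le d_0$ and $\varepsilon\le1$ therefore persist up to $t=\kappa\gamma^{-1}\ln(1/\gamma)$. This proves (i).

**Step 5. The limiting shelf.** From now on $T$ lies in a bounded interval, on which the constants may depend. By (i), the norms in (20) are bounded and $\gamma x\to X$.

The function $j(w)-cS-\phi'$ has $L^1(dy)$ norm $O(d)$. So the mass law in (12) reads
$$\partial_T\big(R^\gamma-\gamma^{-1}S\big)=\partial_Z\big(\Phi^\gamma_Z+c\alpha\gamma^{-1}S+e^\gamma\big),\qquad \|e^\gamma\|_{L^1(dZ)}=O(\sqrt\gamma). \tag{21}$$
Here $\gamma^{-1}S\to2\nu\alpha^{-1}\delta(Z-X)$ in distributions.

By (19) and (20), the functions $\Phi^\gamma$ are locally bounded and equicontinuous. By (21), pairings of $R^\gamma-\gamma^{-1}S$ with test functions are uniformly Lipschitz in $T$. Along a subsequence, then, $\Phi^\gamma\to\Phi$ locally uniformly, and $(\Phi^\gamma_Z,R^\gamma)\rightharpoonup(\Phi_Z,R)$ weakly in $L^2$ at every $T$.

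We pass to the limit in (19) and (21). The terms containing $\delta'$ cancel because $X'=c\alpha$, and we obtain
$$\Phi_T=\alpha^2R,\qquad R_T=\Phi_{ZZ}+2\nu\alpha^{-1}\delta(Z-X),\qquad \Phi|_{T=0}=R|_{T=0}=0. \tag{22}$$
The first equation is obtained away from $Z=X$. It extends across this curve because $\Phi$ is continuous.

System (22) has at most one solution in this class. Indeed, for the difference of two solutions, mollified in $Z$, the energy $\int(\alpha^2R^2+\Phi_Z^2)$ is nonincreasing. Hence the whole family converges.

To solve (22), note that
$$(\alpha^{-2}\Phi_T)_T-\Phi_{ZZ}=\alpha^{1/2}\Big(\partial_\alpha^2-\partial_Z^2-\frac3{4\alpha^2}\Big)(\alpha^{-1/2}\Phi).$$
This is an Euler–Poisson–Darboux operator, whose Riemann function is classical; compare [19]. We verify it directly. The function $\lambda$ in (10) satisfies
$$\lambda_\alpha^2-\lambda_Z^2=\frac{\lambda^2-1}{\alpha^2},\qquad \lambda_{\alpha\alpha}-\lambda_{ZZ}=\frac{2\lambda}{\alpha^2}.$$
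So $P(\lambda)$ is annihilated by the operator in parentheses, and it equals $1$ on the characteristic cone $\lambda=1$. As $\delta(T-T')=\beta\,\delta(\alpha-\beta)$, the response to a unit source at $(T',X(T'))$ is
$$\tfrac12\sqrt{\alpha\beta}\,P(\lambda)\mathbf 1_{\lambda\ge1}.$$
Duhamel's formula now gives (10). At $Z=X(T)$ we have $\lambda=\lambda_0(T-T')$. Thus $\theta\to\Phi(T,X(T))=\sigma_0(T)$ uniformly, which proves (8).

We need some further properties of (10). The function $\Phi$ is Lipschitz, vanishes for $|Z|\ge1-\alpha$, and is smooth up to either side of $Z=X$. Let $\langle\cdot\rangle$ denote the mean of the two one-sided limits on this curve.

The integration in (10) ends at the time $T_r$ where $|Z-X(T_r)|=e^{-T_r}-\alpha$. At $Z=X^\pm$ we have
$$\partial_ZT_r=\mp\frac1{\alpha(1\mp c)},\qquad \lambda_Z=-ce^T\big(1-e^{-(T-T')}\big).$$
Consequently
$$\langle\Phi_Z\rangle=-\frac c\nu e^TJ(T),\qquad \sigma_0'=\alpha^2\langle R\rangle+c\alpha\langle\Phi_Z\rangle. \tag{23}$$

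Define
$$F=(\alpha^{-1/2}\Phi_Z,\ \alpha^{1/2}R),\qquad \Pi=\int R\Phi_Z\,dZ,\qquad M=\int\operatorname{sgn}(Z-X)R\,dZ.$$
Mollify (22) with an even kernel, differentiate these quantities, and remove the mollification. The result is
$$\frac d{dT}\mathcal A(F)=\tfrac12\big(\|F_1\|^2-\|F_2\|^2\big)+2\nu\alpha^{-2}\sigma_0', \tag{24}$$
$$\Pi'=2\nu\alpha^{-1}\langle\Phi_Z\rangle,\qquad M'=-2\langle\Phi_Z\rangle-2c\alpha\langle R\rangle. \tag{25}$$

**Step 6. Strong convergence.** Let $F^\gamma=\gamma^{-1}\alpha^{1/2}(\phi',\xi)$, regarded as a function of $Z$. By Step 5, $F^\gamma\rightharpoonup F$ at every $T$. Along any sequence $\gamma\to0$, define the bounded function
$$\Delta(T)=\limsup\big(\gamma^{-1}\ell^2+\|F^\gamma-F\|^2\big).$$
Weak convergence gives $\|F_i^\gamma\|^2-\|F_i\|^2=\|F_i^\gamma-F_i\|^2+o(1)$.

Integrate (18), divide by $\gamma$, and subtract the integral of (24). The phase terms cancel in the limit after an integration by parts, because $\theta\to\sigma_0$ uniformly. The reverse Fatou lemma yields
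$$\limsup\gamma^{-1}D-\mathcal A(F(T))\le C\int_0^T\Delta. \tag{26}$$

For a lower bound, fix $T$ and a pair $F_*\in C_c^\infty(\mathbb R\setminus\{X(T)\})^2$. For small $\gamma$, define $h_*=(\phi_*,\eta_*)\in\mathcal H$ by requiring that $\phi_*(0)=0$, that $\eta_*$ be a real multiple of $U$, and that
$$\big(\phi_*',\,2\operatorname{Re}(\bar U\eta_*)\big)=\gamma\alpha^{-1/2}F_*(Z).$$
This element varies on the scale $1/\gamma$ and vanishes within a distance of that order from the core. Thus $\ell(h_*)=o(\sqrt\gamma)$, which implies
$$\Gamma(h-h_*)=o(\sqrt\gamma),\qquad \mathcal L(h-h_*)=\mathcal L(h)+o(\gamma).$$
Apply the Lemma to $h-h_*$ and use (15):
$$\kappa\big(\gamma^{-1}\ell^2+\|F^\gamma-F_*\|^2\big)\le\gamma^{-1}D+\mathcal A(F^\gamma-F_*)-\mathcal A(F^\gamma)+o(1).$$
The difference of the two $\mathcal A$ terms is affine in $F^\gamma$, so it passes to the weak limit. Now let $F_*\to F$ in $L^2$. Together with (26), this gives $\kappa\Delta(T)\le C\int_0^T\Delta$. Hence $\Delta=0$.

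This proves (iii). It also shows that $\ell^2=o(\gamma)$ at every $T$.

**Step 7. The centre.** In the moving frame the mass law is
$$\alpha^{-2}\xi_t=(\mu+\varepsilon y)(\xi-S)'+\big(c\xi+j(w)-cS\big)'.$$
Test it against $m=\tau(y)\chi(\gamma y)$, where $\chi$ is an even test function equal to $1$ on $[-3,3]$. Since $j(w)-cS=\tau b'+ca'-Sb+j(\zeta)$,
$$\int S\big(c\xi+j(w)-cS\big)=4cI_1+4I_2-2I_0+O(\ell^2).$$
Also $\int(ym)'S=0$ by parity. Eliminating $I_0,I_1,I_2$ through (14) and (17), we find
$$\frac d{dt}\Big(\alpha^{-1}\int m\xi\Big)=4\nu^3(\dot x-c\alpha)-2c\nu\alpha^{-1}\dot\theta+\nu^2\alpha\int\xi\phi'+r^\gamma,$$
where
$$|r^\gamma|\le C\big(\ell^2+\gamma^2+\gamma\|F^\gamma\|_{L^2(|Z|\ge2)}\big).$$
The last term in this bound accounts for derivatives falling on $\chi$.

The remainder is $O(\gamma)$ uniformly. By Step 6 it is $o(\gamma)$ at each $T$, because $F$ vanishes for $|Z|\ge1$. By dominated convergence its integral over $0\le t\le T/\gamma$ tends to zero. Moreover,
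$$\alpha^{-1}\int m\xi\,dy\to\nu M,\qquad \gamma^{-1}\int\xi\phi'\,dy\to\Pi.$$
It follows that $x-X/\gamma$ has a limit $z_0$, with
$$4\nu^2z_0'=M'+2c\alpha^{-1}\sigma_0'-\nu\alpha\Pi=-2\nu^2\langle\Phi_Z\rangle-\nu\alpha\Pi.$$
The second equality uses (23) and (25). The same formulas give $\Pi=-2c\int_0^Te^{2s}J(s)\,ds$. Substitution yields (9) and completes the proof of Theorem 2. ∎

## 4 Conclusion

The axoplasm acts differently on the two states of the bilayer. In the gel state the impulse adapts by developing a chirp. The monotonicity formula (6) controls it until the squared amplitude falls to the size of the damping, and after that the adiabatic profile is lost.

In the liquid state the impulse emits sound as it widens. The sound speed decays with the background, so part of the emitted wave is scattered back to the core. If $\alpha$ is frozen in (22), this effect disappears and the drift is the constant $\sigma_0'=\nu$. Keeping it gives (8)–(11), in which the drift falls towards $2\nu^2/\pi$.

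These theorems concern the envelope equation with the stated initial data. We have not justified its derivation from the Heimburg–Jackson equation, and we give no convergence rate in parts (ii) and (iii) of Theorem 2.

## References

1. T. Heimburg and A. D. Jackson, Proc. Natl. Acad. Sci. USA 102 (2005) 9790.
2. H. Freistühler and J. Höwing, *An analytical proof for the stability of Heimburg–Jackson pulses*, arXiv:1303.5941.
3. B. Lautrup, A. D. Jackson and T. Heimburg, *The stability of solitons in biomembranes and nerves*, arXiv:physics/0510106.
4. O. Pavón-Torres, M. A. Agüero-Granados and R. Valencia-Torres, *Adiabatic evolution of solitons embedded on lipid membranes*, arXiv:2407.00601.
5. V. I. Karpman and E. M. Maslov, Sov. Phys. JETP 46 (1977) 281.
6. Y. Kodama and M. J. Ablowitz, Stud. Appl. Math. 64 (1981) 225.
7. K. J. Blow and N. J. Doran, Opt. Commun. 52 (1985) 367.
8. J. A. Giannini and R. I. Joseph, IEEE J. Quantum Electron. 26 (1990) 2109.
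9. Yu. S. Kivshar and X. Yang, Phys. Rev. E 49 (1994) 1657.
10. M. J. Ablowitz, S. D. Nixon, T. P. Horikis and D. J. Frantzeskakis, *Perturbations of dark solitons*, arXiv:1008.3756.
11. N. J. Ossi, B. Prinari and J. Yang, *Integrable perturbation theory for dark solitons of the defocusing nonlinear Schrödinger equation*, arXiv:2512.20585.
12. P. Antonelli and B. Shakarov, *Stability of cnoidal waves for the damped nonlinear Schrödinger equation*, arXiv:2212.02195.
13. J. Holmer and N. Malik, *Effective dynamics of gray solitons in a slowly varying momentum field*, arXiv:2611.40193.
14. Z. X. Liang, Z. D. Zhang and W. M. Liu, Phys. Rev. Lett. 94 (2005) 050402.
15. M. Hamouda and M. Majdoub, *Scattering thresholds for the NLS equation with polynomially decaying damping*, arXiv:2611.14403.
16. M. I. Weinstein, Comm. Pure Appl. Math. 39 (1986) 51.
17. T. Cazenave and P.-L. Lions, Comm. Math. Phys. 85 (1982) 549.
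18. F. Béthuel, P. Gravejat, J.-C. Saut and D. Smets, Indiana Univ. Math. J. 57 (2008) 2611.
19. K. Yagdjian and A. Galstian, Comm. Math. Phys. 285 (2009) 293.
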